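\documentclass[onecolumn]{article}

\usepackage{times}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{clm}{Claim}
\newtheorem{fact}{Fact}
\newtheorem{lem}{Lemma}

\begin{document}
\title{\Large \bf Acyclic Edge Coloring of Planar Graphs: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\pagestyle{plain}
\maketitle

\begin{abstract}
A proper edge coloring is \emph{acyclic} when every cycle receives at least three colors, and $a'(G)$ denotes the least number of colors in such a coloring of $G$. Basavaraju and Chandran showed that $a'(G)\le\Delta+12$ for every planar graph $G$ of maximum degree $\Delta$. We give a short proof of this theorem. It uses one discharging inequality, one recoloring step and a greedy argument for vertices of degree at most two. The only outside result needed is Euler's formula.
\end{abstract}

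\noindent\textbf{Keywords:} Acyclic edge coloring, acyclic chromatic index, planar graphs, discharging.

\section{Introduction}

Graphs in this paper are finite and simple. An edge coloring is \emph{proper} if edges with a common end have different colors, and a proper edge coloring is \emph{acyclic} if no cycle is bichromatic. The \emph{acyclic chromatic index} $a'(G)$ is the least number of colors in an acyclic edge coloring of $G$. The notion is the edge version of Gr\"unbaum's acyclic coloring \cite{Grun}.

Write $\Delta$ for the maximum degree of $G$. Fiam\v{c}\'{\i}k \cite{Fiam}, and later Alon, Sudakov and Zaks \cite{ASZ}, conjectured that $a'(G)\le\Delta+2$ always holds. Alon, McDiarmid and Reed \cite{AMR} obtained the first bound linear in $\Delta$. A recent bound of this kind is $3.142(\Delta-1)+1$, due to Kirousis, Livieratos and Singh \cite{KLS}.

Much more is known for planar graphs. The early bounds were $2\Delta+29$ \cite{FHN} and $\max(2\Delta-2,\Delta+22)$ \cite{HWLL}. In 2009, Cohen, Havet and M\"uller \cite{CHM} reached $\Delta+25$, and Basavaraju and Chandran \cite{BC} reached $\Delta+12$ (see also the joint paper \cite{BCCHM}). The additive constant was then lowered to $10$ by Guan, Hou and Yang \cite{GHY}, to $7$ by Wang, Shu and Wang \cite{WSW}, to $6$ by Wang and Zhang \cite{WZ}, and to $5$ by Shu and Lin \cite{SL}. Cranston \cite{Cran} proved that $\Delta$ colors are enough when $\Delta\ge 4.2\times10^{14}$.

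\medskip
\noindent\textbf{Our Result:} We do not improve these bounds. Our purpose is to give a short, self-contained proof of the theorem of \cite{BC}.

\begin{thm}
\label{thm:main}
Every planar graph $G$ with maximum degree $\Delta$ satisfies $a'(G)\le\Delta+12$.
\end{thm}

The closest earlier proofs are those of \cite{BC} and \cite{GHY}. Both delete an edge $vz$ whose ends have small degree, color the remaining edges, and argue separately according to the number of colors common to $v$ and $z$. The proof in \cite{BC} imports a discharging lemma of van den Heuvel and McGuinness \cite{HM} and then needs seven claims, three cases and a color exchange lemma. The proof in \cite{GHY} has its own discharging argument, which is checked case by case, followed by several lemmas on critical graphs and five subcases.

Two observations remove this case analysis. The first concerns a vertex of degree five whose three smallest neighbours have bounded degree. The bounds used for these three degrees are $(6,7,11)$ in \cite{BC} and $(6,7,8)$ in \cite{GHY}. If one starts from $(6,6,7)$ instead, then a single application of the pigeonhole principle handles every configuration and every number of common colors. The second observation is that $(6,6,7)$, together with the bounds needed for vertices of degree three and four, can be read off from one inequality, namely (\ref{eq:charge}) below.

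The tools themselves are borrowed. Critical paths, the recoloring step and the treatment of vertices of degree two come from \cite{BC}; we arrange the last of these as in \cite{GHY}. Minimizing the number of common colors before applying the recoloring step is done in \cite{WZ}, for vertices of degree four. The statement of Lemma~\ref{lem:config} is not new either. The bound $(6,6,7)$ is contained in a theorem of Harant and Jendrol' \cite{HJ}, and the sharper theorem of Borodin and Ivanova \cite{BI} implies the whole lemma. Spreading the charge of a vertex evenly over its faces goes back to Lebesgue \cite{Leb}. Our contribution is the short derivation of the lemma and the observation that, with it, one recoloring step suffices. None of the cited results is assumed below.

\section{Preliminaries}

Fix an integer $\Delta\ge0$ and a set $C$ of $\Delta+12$ colors. The degree of a vertex $u$ is written $d(u)$, with a subscript when the graph needs to be specified.

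\medskip
\noindent\textbf{Valid Coloring:} A coloring of a graph is \emph{valid} if it is an acyclic edge coloring with colors from $C$. Given such a coloring $c$, let $F_u$ be the set of colors on the edges at $u$. For a colored edge $uw$, let $S_{uw}=F_w-\{c(uw)\}$ be the set of colors on the other edges at $w$.

In a proper coloring, the edges of two given colors form a subgraph of maximum degree at most two. Any cycle in this subgraph is a whole component of it, which gives our first fact.

\begin{fact}
\label{fact:cycle}
In a proper edge coloring, a cycle colored with $\alpha$ and $\beta$ contains every path colored with $\alpha$ and $\beta$ that meets it.
\end{fact}

\noindent\textbf{Critical Path:} Let $ab$ be an edge of $G$ and let $c$ be a valid coloring of $G-ab$. A color of $C-(F_a\cup F_b)$ is a \emph{candidate} for $ab$. A candidate is \emph{valid} if giving it to $ab$ yields a valid coloring of $G$. An \emph{$(\alpha,\beta,ab)$ critical path} is a path from $a$ to $b$ in $G-ab$ whose edges are colored $\alpha,\beta,\alpha,\ldots,\beta,\alpha$ in this order.

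A candidate that is not valid closes a bichromatic cycle through $ab$. Removing $ab$ from that cycle gives our second fact.

\begin{fact}
\label{fact:critical}
If a candidate $\beta$ for $ab$ is not valid, then there is an $(\alpha,\beta,ab)$ critical path for some color $\alpha$. Its first edge $aw$ satisfies $c(aw)=\alpha\in F_b$ and $\beta\in S_{aw}$.
\end{fact}

\section{Proof of Theorem 1}

We begin with the unavoidable configurations. Neighbours are listed in order of \emph{decreasing} degree, and no bound is placed on the first two.

\begin{lem}
\label{lem:config}
Every nonempty planar graph $H$ of minimum degree at least $3$ has a vertex $v$ whose neighbours $v_1,\ldots,v_k$, listed so that $d(v_1)\ge\cdots\ge d(v_k)$, satisfy one of the following:
\begin{enumerate}
\item[(B1)] $k=3$ and $d(v_3)\le 11$;
\item[(B2)] $k=4$, $d(v_3)\le 9$ and $d(v_4)\le 7$;
\item[(B3)] $k=5$, $d(v_3)\le 7$ and $d(v_4),d(v_5)\le 6$.
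\end{enumerate}
\end{lem}

\begin{proof}
Add edges to $H$ to obtain a plane triangulation. Deleting them again increases neither the degree $k$ of a vertex nor the $j$th largest degree among its neighbours. It also keeps $k\ge3$, and the listed bounds only get weaker as $k$ decreases. So we may assume that $H$ is a triangulation. Euler's formula then gives $\sum_u (d(u)-6)=-12$.

Call a vertex \emph{small} if its degree is at most $5$, and \emph{large} otherwise. Every large vertex $w$ pays $1-6/d(w)$ to each of its $d(w)$ faces. Each face divides what it receives equally among its small vertices, if it has any. The total amount paid is
\[
\sum_{w\ \mathrm{large}}(d(w)-6)\;<\;\sum_{u\ \mathrm{small}}(6-d(u)).
\]
Hence some small vertex $v$, of degree $k\in\{3,4,5\}$, receives less than $6-k$. List its neighbours as in the statement. We claim that
\begin{equation}
\label{eq:charge}
(3j-k)\Bigl(1-\frac{6}{d(v_j)}\Bigr)<6-k \qquad\text{for } 3\le j\le k.
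\end{equation}
If $v_j$ is small, the left side is negative. Otherwise $v_1,\ldots,v_j$ are large, and together they make $2j$ payments to the faces at $v$, each of size at least $1-6/d(v_j)$. Such a payment reaches $v$ in full unless the third vertex of the face is small, in which case half of it reaches $v$. Now $v$ has at most $k-j$ small neighbours, each lying on two faces at $v$, so at most $2(k-j)$ of these payments are halved. Thus $v$ receives at least $\bigl(2j-(k-j)\bigr)\bigl(1-6/d(v_j)\bigr)$, which proves (\ref{eq:charge}).

Solving (\ref{eq:charge}) for $d(v_j)$ gives
\[
d(v_j)<\frac{2(3j-k)}{j-2}.
\]
For $j=3,\ldots,k$, the right side takes the value $12$ when $k=3$, the values $10,8$ when $k=4$, and the values $8,7,\frac{20}{3}$ when $k=5$. These give (B1), (B2) and (B3) respectively.
\end{proof}

Suppose now that Theorem~\ref{thm:main} fails for our value of $\Delta$. Among the planar graphs of maximum degree at most $\Delta$ that have no valid coloring, let $G$ have the fewest edges. Then every subgraph of $G$ with fewer edges has a valid coloring. We reach a contradiction whether or not $G$ contains one of the configurations.

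\subsection{Some vertex of $G$ satisfies (B1), (B2) or (B3)}

Let $v$ be such a vertex, with neighbours $v_1,\ldots,v_k$ listed as in Lemma~\ref{lem:config}. Put
\[
z=v_k,\qquad s=d(v)+d(z),\qquad t=\sum_{i=1}^{k-1}\bigl(d(v_i)-1\bigr).
\]
In the configurations (B1), (B2) and (B3), the pair $(s,t)$ is bounded termwise by $(14,\,2\Delta-2)$, $(11,\,2\Delta+6)$ and $(11,\,2\Delta+9)$ respectively. All we shall use is that
\begin{equation}
\label{eq:st}
s\le 14 \qquad\text{and}\qquad t<2(\Delta+16-s).
\end{equation}

Choose a valid coloring $c$ of $G-vz$ for which $m=|F_v\cap F_z|$ is as small as possible. Let $W$ be the set of the $m$ neighbours $w\ne z$ of $v$ with $c(vw)\in F_z$, and let $A$ be the set of candidates for $vz$. Then
\[
|A|=(\Delta+12)-(s-2-m)=\Delta+14-s+m .
\]
No candidate is valid, since $G$ has no valid coloring.

\begin{clm}
\label{clm:rare}
We have $m\ge2$, and some $\beta\in A$ lies in at most one of the sets $S_{vv_1},\ldots,S_{vv_{k-1}}$.
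\end{clm}

\begin{proof}
By Fact~\ref{fact:critical}, the $m$ sets $S_{vw}$ with $w\in W$ cover $A$. Each has at most $\Delta-1$ elements, whereas $|A|\ge\Delta$ by (\ref{eq:st}). So $m\ge2$, and therefore $|A|\ge\Delta+16-s$. Using (\ref{eq:st}) again, we get $\sum_{i<k}|S_{vv_i}|=t<2|A|$, so the colors of $A$ cannot all lie in two or more of these sets.
\end{proof}

Take $\beta$ as in Claim~\ref{clm:rare}. By Fact~\ref{fact:critical} there is an $(\alpha,\beta,vz)$ critical path $P$, with first edge $vw$ say, where $w\in W$ and $\beta\in S_{vw}$. Thus $\beta\notin S_{vx}$ for every neighbour $x$ of $v$ other than $w$ and $z$. Since $m\ge2$, we can pick $w'\in W-\{w\}$. Recolor the edge $vw'$ with $\beta$.

The new coloring of $G-vz$ is proper, because $\beta\notin F_v\cup S_{vw'}$. Suppose that it has a bichromatic cycle $Z$. Then $Z$ uses $vw'$ and a second edge $vx$ at $v$, and the other edge of $Z$ at $x$ has color $\beta$. This forces $x=w$, so the colors of $Z$ are $\alpha$ and $\beta$. The path $P$ does not use $vw'$ and so has kept its colors. By Fact~\ref{fact:cycle}, $Z$ contains $P$ and hence $z$. This is impossible, since no edge at $z$ has color $\beta$.

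The new coloring is therefore valid. It leaves $F_z$ unchanged, and at $v$ it replaces a color of $F_z$ by a color outside $F_z$. This contradicts the minimality of $m$.

\subsection{No vertex of $G$ satisfies (B1), (B2) or (B3)}

\begin{clm}
\label{clm:two}
If $u$ has a neighbour $x$ of degree at most $2$ in $G$, then $u$ has at least $13$ neighbours of degree at least $3$ in $G$.
\end{clm}

\begin{proof}
Suppose that $u$ has at most $12$ such neighbours, and take a valid coloring of $G-x$. If $d_G(x)=1$, we can give $ux$ any color missing at $u$. So let $y$ be the other neighbour of $x$. At least $13$ colors are missing at $y$. Hence one of them, say $\alpha$, appears on no edge from $u$ to a vertex of degree at least $3$ in $G$. Give $xy$ the color $\alpha$. The result is a valid coloring of $G-ux$, as no cycle of this graph passes through $x$.

Now $F_x=\{\alpha\}$ and $|F_u|\le\Delta-1$, so $ux$ has at least $12$ candidates, none of them valid. By Fact~\ref{fact:critical}, there is an edge $uw$ of color $\alpha$, necessarily unique, and all the candidates lie in $S_{uw}$. But $d_G(w)\le2$ by the choice of $\alpha$, so $|S_{uw}|\le1$, a contradiction.
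\end{proof}

Let $H$ be the subgraph of $G$ induced by the vertices of degree at least $3$. Since $G$ has an edge, Claim~\ref{clm:two} shows that $H$ is nonempty. It also shows that every vertex $u$ of $H$ satisfies
\[
d_H(u)=d_G(u)\qquad\text{or}\qquad d_H(u)\ge13 .
\]
In particular $H$ has minimum degree at least $3$, and Lemma~\ref{lem:config} gives a vertex $v$ that satisfies (B1), (B2) or (B3) in $H$. The vertices $v,v_3,\ldots,v_k$ have degree at most $11$ in $H$, so they have the same degrees in $G$, while the degrees of $v_1$ and $v_2$ can only be larger in $G$. Hence $v$ satisfies the same condition in $G$, contrary to the assumption of this subsection. This proves Theorem~\ref{thm:main}. \qed

\begin{thebibliography}{99}

\bibitem{AMR}
{\sc N.~Alon, C.~McDiarmid, and B.~Reed}, {\em Acyclic coloring of graphs}, Random Structures and Algorithms, 2 (1991), pp.~277--288.

\bibitem{ASZ}
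{\sc N.~Alon, B.~Sudakov, and A.~Zaks}, {\em Acyclic edge colorings of graphs}, Journal of Graph Theory, 37 (2001), pp.~157--167.

\bibitem{BC}
{\sc M.~Basavaraju and L.~S. Chandran}, {\em Acyclic edge coloring of planar graphs}, arXiv:0908.2237, 2009.

\bibitem{BCCHM}
{\sc M.~Basavaraju, L.~S. Chandran, N.~Cohen, F.~Havet, and T.~M\"uller}, {\em Acyclic edge-coloring of planar graphs}, SIAM Journal on Discrete Mathematics, 25 (2011), pp.~463--478.

\bibitem{BI}
{\sc O.~V. Borodin and A.~O. Ivanova}, {\em Describing $(d-2)$-stars at $d$-vertices, $d\le5$, in normal plane maps}, Discrete Mathematics, 313 (2013), pp.~1700--1709.

\bibitem{CHM}
{\sc N.~Cohen, F.~Havet, and T.~M\"uller}, {\em Acyclic edge-colouring of planar graphs. Extended abstract}, Electronic Notes in Discrete Mathematics, 34 (2009), pp.~417--421.

\bibitem{Cran}
{\sc D.~W. Cranston}, {\em Acyclic edge-coloring of planar graphs: $\Delta$ colors suffice when $\Delta$ is large}, arXiv:1705.05023, 2017.

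\bibitem{Fiam}
{\sc J.~Fiam\v{c}\'{\i}k}, {\em The acyclic chromatic class of a graph} (in Russian), Mathematica Slovaca, 28 (1978), pp.~139--145.

\bibitem{FHN}
{\sc A.~Fiedorowicz, M.~Ha{\l}uszczak, and N.~Narayanan}, {\em About acyclic edge colourings of planar graphs}, Information Processing Letters, 108 (2008), pp.~412--417.

\bibitem{Grun}
{\sc B.~Gr\"unbaum}, {\em Acyclic colorings of planar graphs}, Israel Journal of Mathematics, 14 (1973), pp.~390--408.

\bibitem{GHY}
{\sc Y.~Guan, J.~Hou, and Y.~Yang}, {\em An improved bound on acyclic chromatic index of planar graphs}, arXiv:1203.5186, 2012.

\bibitem{HJ}
{\sc J.~Harant and S.~Jendrol'}, {\em On the existence of specific stars in planar graphs}, Graphs and Combinatorics, 23 (2007), pp.~529--543.

\bibitem{HWLL}
{\sc J.~Hou, J.~Wu, G.~Liu, and B.~Liu}, {\em Acyclic edge colorings of planar graphs and series-parallel graphs}, Science in China Series A: Mathematics, 52 (2009), pp.~605--616.

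\bibitem{KLS}
{\sc L.~Kirousis, J.~Livieratos, and A.~Singh}, {\em An improvement on the bound for the acyclic chromatic index}, arXiv:2602.14859, 2026.

\bibitem{Leb}
{\sc H.~Lebesgue}, {\em Quelques cons\'equences simples de la formule d'Euler}, Journal de Math\'ematiques Pures et Appliqu\'ees, 19 (1940), pp.~27--43.

\bibitem{SL}
{\sc Q.~Shu and G.~Lin}, {\em Planar graphs are acyclically edge $(\Delta+5)$-colorable}, arXiv:2306.15813, 2023.

\bibitem{HM}
{\sc J.~van~den Heuvel and S.~McGuinness}, {\em Coloring the square of a planar graph}, Journal of Graph Theory, 42 (2003), pp.~110--124.

\bibitem{WZ}
{\sc T.~Wang and Y.~Zhang}, {\em Further result on acyclic chromatic index of planar graphs}, arXiv:1405.0713, 2014.

\bibitem{WSW}
{\sc W.~Wang, Q.~Shu, and Y.~Wang}, {\em A new upper bound on the acyclic chromatic indices of planar graphs}, arXiv:1205.6869, 2012.

\end{thebibliography}

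\end{document}
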